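\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\ph}{\varphi}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\LLL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Positive entropy equilibrium states via prefix codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Climenhaga and Cyr proved that on a shift space of positive entropy, equilibrium states of H\"older potentials have positive entropy, provided that each word of length $n$ can be moved into a fixed collection with specification by changing $o(\log n)$ symbols. We give a short elementary proof, based on counting the words in a prefix code. It needs the sublogarithmic bound only along a subsequence, which is the sharp condition.
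\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\sigma)$ be a shift space on a finite alphabet and $\ph\colon X\to\RR$ a continuous potential. The pressure $P(\ph)$ is the supremum of $h_\mu(\sigma)+\int\ph\,d\mu$ over invariant probability measures $\mu$, and a measure attaining it is an \emph{equilibrium state}. In the terminology of \cite{IRRL12}, the potential is \emph{hyperbolic} when
\begin{equation}\label{eqn:gap}
P(\ph)>\sup_\mu\int\ph\,d\mu.
\end{equation}
This inequality forces every equilibrium state to have positive entropy.

When $X$ has positive entropy, \eqref{eqn:gap} holds for all H\"older potentials if $X$ has specification \cite[Theorem 6.1]{CFT}, or if $X$ is a $\beta$-shift \cite[Proposition 3.1]{CT13}. Motivated by a conjecture of Buzzi \cite{Buz04} on interval maps, Climenhaga and Cyr \cite{CC} gave a sufficient condition that is satisfied by $\beta$-shifts and is inherited by subshift factors. Our purpose is to give a simpler proof of their theorem.

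Write $\LLL$ for the language of $X$. A collection $\GGG\subset\LLL$ has \emph{specification} with gap $\tau$ if any $v,w\in\GGG$ can be joined by some $t\in\LLL$ with $|t|\leq\tau$ so that $vtw\in\GGG$. For a nondecreasing $g\colon\NN\to\NN$, we call $\LLL$ \emph{$g$-Hamming approachable} by $\GGG$ if there is $n_0\in\NN$ such that each word in $\LLL$ of length $n\geq n_0$ differs in at most $g(n)$ positions from a word in $\GGG$ of the same length.

\begin{theorem}\label{thm:main}
Suppose that $X$ has positive topological entropy, and that its language is $g$-Hamming approachable by a collection $\GGG$ with specification, where
\begin{equation}\label{eqn:liminf}
\liminf_{n\to\infty}\frac{g(n)}{\log n}=0.
\end{equation}
Then every potential on $X$ with the Bowen property, and in particular every H\"older potential, is hyperbolic.
\end{theorem}

Theorem 1.1 of \cite{CC} is the case in which $\ph$ is H\"older and $g(n)/\log n\to0$. (Monotonicity of $g$ is no restriction in that case, since $g(n)$ can be replaced by $\max_{k\leq n}g(k)$.) Our definition of specification is the one in \cite[\S2.3]{CC}; it is implied by the one in the introduction of that paper.

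The proof in \cite{CC} begins by using a synchronisation result from \cite{Cli18} to replace $\GGG$ with a collection closed under concatenation. It then cuts a long word at a set of places of small positive density, repairs the pieces, and inserts markers that are Hamming-far from the original word. The entropy of the choice of cuts must outweigh both the cost of the repairs and the ambiguity in locating the markers.

We keep the underlying idea that a choice among roughly $n$ places pays for $g(n)$ changes of symbol, but we have no need to locate anything. At each length, $\GGG$ contains a word whose ergodic sums are nearly optimal, and specification gives this word two different continuations. However the words of different lengths are related to each other, a tree has more leaves than branch points. So among the continuations up to length about $n$ there are at least a constant times $n$ words, none a prefix of another. Each costs a factor $e^{-O(g(n))}$, and concatenating them gives \eqref{eqn:gap}. The only outside result we use is the variational principle.

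\begin{remark}\label{rem:sharp}
Condition \eqref{eqn:liminf} is sharp, since \cite[Corollary 1.8]{CC} provides a counterexample for every $g$ that violates it. For nondecreasing $g$, the condition is equivalent to divergence of $\sum_n\gamma^{g(n)}$ for all $\gamma\in(0,1)$. Indeed, the $n$th partial sum is at least $n\gamma^{g(n)}$, which is unbounded under \eqref{eqn:liminf}; and if \eqref{eqn:liminf} fails, then the series converges for small $\gamma$. Thus Theorem \ref{thm:main} answers the question in \cite[Remark 1.9]{CC} affirmatively. The other case mentioned there, with lower limit zero and a convergent series, does not occur for nondecreasing $g$.
\end{remark}

\begin{remark}
Pavlov \cite{Pav} proved hyperbolicity at the same threshold under a different hypothesis, in which all words can be joined without changes but the gaps grow with their lengths. His proof goes through uniqueness of the equilibrium state and the K-property.

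The ingredients of our proof have familiar sources. Lemma \ref{lem:prelim} adapts estimates from \cite{CC}. The count of branch points in Lemma \ref{lem:code} is the idea behind the complexity bound of Morse and Hedlund \cite{MH38}. Lemma \ref{lem:pressure} is a variable-length form of Bowen's upper bound on partition sums \cite{Bow74} (see also \cite{CT21}), and is proved in the manner of the Kraft--McMillan inequality \cite{Kar61}.
\end{remark}

\section{Background definitions}

\subsection{Shift spaces}

Let $A$ be a finite alphabet and $\sigma$ the left shift on $A^\NN$, with the metric $d(x,y)=2^{-\min\{i\,:\,x_i\neq y_i\}}$. A \emph{shift space} is a nonempty closed set $X\subset A^\NN$ with $\sigma X\subset X$.\footnote{The proof of Theorem \ref{thm:main} applies unchanged to two-sided shifts.} For a word $w$ of length $|w|=n$, put $[w]=\{x\in X: x_1\cdots x_n=w\}$. The \emph{language} $\LLL$ consists of the words with $[w]\neq\emptyset$, including the empty word. We write $\LLL_n$ and $\GGG_n$ for the words of length $n$ in $\LLL$ and $\GGG$. By subadditivity, the topological entropy $h=\lim\frac1n\log\#\LLL_n$ satisfies $\#\LLL_n\geq e^{nh}$ for all $n$.

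A word $v$ is a \emph{prefix} of $w$ if $w=vv'$ for some possibly empty word $v'$. A set of nonempty words is a \emph{prefix code} if none of its elements is a prefix of another. Any given word has at most one prefix in such a set.

\subsection{Potentials and pressure}

Write $\|\ph\|=\max|\ph|$ and $S_n\ph=\sum_{i=0}^{n-1}\ph\circ\sigma^i$. A continuous potential has the \emph{Bowen property} if there is $B\geq0$ such that
\begin{equation}\label{eqn:Bowen}
|S_n\ph(x)-S_n\ph(y)|\leq B\quad\text{whenever } x_1\cdots x_n=y_1\cdots y_n.
\end{equation}
A H\"older potential with exponent $\alpha$ and constant $H$ has this property, with $B=H\sum_{i\geq1}2^{-\alpha i}$.

For $w\in\LLL$, let $\Phi(w)=\inf_{x\in[w]}S_{|w|}\ph(x)$. Directly from this definition,
\begin{equation}\label{eqn:super}
\Phi(vw)\geq\Phi(v)+\Phi(w)
\quad\text{and}\quad
\Phi(w)\geq-|w|\,\|\ph\|
\quad\text{whenever } vw\in\LLL.
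\end{equation}
The variational principle \cite[Theorem 9.10]{Wal82} identifies the pressure as
\begin{equation}\label{eqn:P}
P(\ph)=\lim_{n\to\infty}\frac1n\log\Lambda_n,
\quad\text{where }\Lambda_n=\sum_{w\in\LLL_n}e^{\Phi(w)}.
\end{equation}
It is more usual to define $\Phi$ by a supremum; under \eqref{eqn:Bowen} this changes $\Lambda_n$ by a factor of at most $e^B$, and so gives the same limit.

\section{Proof of Theorem \ref{thm:main}}

Adding a constant to $\ph$ affects neither \eqref{eqn:gap} nor \eqref{eqn:Bowen}. We therefore assume that $\sup_\mu\int\ph\,d\mu=0$, and must show that $P(\ph)>0$. Let $\tau$ and $n_0$ be as in the introduction, and put $V=B+2\|\ph\|$.

\subsection{Preliminaries}

Hamming approachability is used only to obtain the following two facts.

\begin{lemma}\label{lem:prelim}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{good} For each $n\geq n_0$ there is $u\in\GGG_n$ with $\Phi(u)\geq-V(g(n)+1)$.
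\item\label{many} There is $m\geq n_0$ with $\#\GGG_m\geq\tau+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{good} Let $x\in X$ maximise $S_n\ph$. Then $S_n\ph(x)\geq n\int\ph\,d\mu$ for every invariant $\mu$, so $S_n\ph(x)\geq0$. Choose $u\in\GGG_n$ differing from $x_1\cdots x_n$ in at most $g(n)$ positions, and let $y\in[u]$. Removing these positions from $\{1,\dots,n\}$ leaves at most $g(n)+1$ intervals on which $x$ and $y$ agree. Each interval contributes at most $B$ to $S_n\ph(x)-S_n\ph(y)$, and each removed position at most $2\|\ph\|$. Hence $S_n\ph(y)\geq-V(g(n)+1)$.

\ref{many} For $n\geq n_0$, every word in $\LLL_n$ arises from one in $\GGG_n$ in $g(n)$ steps, each of which chooses a position and writes a symbol there (possibly the same one). Thus
\[
e^{nh}\leq\#\LLL_n\leq(n\,\#A)^{g(n)}\,\#\GGG_n.
\]
Since $h>0$ and $g(n)\leq\log n$ for infinitely many $n$, the numbers $\#\GGG_n$ are unbounded.
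\end{proof}

\subsection{Construction of prefix codes}

Fix $m$ as in Lemma \ref{lem:prelim}\ref{many}, and put $M=m+\tau$.

\begin{lemma}\label{lem:code}
For each $j\geq1$ there is a prefix code $\CCC^j\subset\GGG$ with $\#\CCC^j\geq j+1$, all of whose words satisfy
\begin{equation}\label{eqn:code}
|w|\leq(j+1)M
\quad\text{and}\quad
\Phi(w)\geq-V(g(jM)+1)-M\|\ph\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $u^j\in\GGG_{jM}$ be given by Lemma \ref{lem:prelim}\ref{good}. For each $s\in\GGG_m$, choose $t$ with $|t|\leq\tau$ and $u^jts\in\GGG$. There are at least $\tau+2$ words $s$ and only $\tau+1$ possible values of $|t|$, so two words $s$ receive the same value. This gives two distinct words $a^j,b^j\in\GGG$ of equal length, each extending $u^j$ by between $1$ and $M$ symbols. By \eqref{eqn:super}, both satisfy \eqref{eqn:code}.

Put $\CCC^1=\{a^1,b^1\}$. For $j\geq2$, the code $\CCC^{j-1}$ contains at most one prefix of $u^j$. Form $\CCC^j$ from $\CCC^{j-1}$ by deleting that prefix, if there is one, and adding $a^j$ and $b^j$. A surviving word of $\CCC^{j-1}$ has length at most $jM=|u^j|$ and is not a prefix of $u^j$. It is therefore shorter than $a^j$ and $b^j$, and a prefix of neither. So $\CCC^j$ is a prefix code and $\#\CCC^j\geq\#\CCC^{j-1}+1$. The surviving words still satisfy \eqref{eqn:code} because $g$ is nondecreasing.
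\end{proof}

\subsection{A lower bound on pressure}

\begin{lemma}\label{lem:pressure}
Let $\CCC\subset\GGG$ be a prefix code whose words satisfy $|w|\leq\ell$ and $\Phi(w)\geq-R$. If
\[
\theta:=\frac{\#\CCC}{\tau+1}\,e^{-R-\tau\|\ph\|}>1,
\]
then $P(\ph)\geq(\log\theta)/(\ell+\tau)>0$.
\end{lemma}

\begin{proof}
Fix $k\geq1$. To each sequence $w^1,\dots,w^k$ of words in $\CCC$, repeated use of specification assigns a word
\[
z=w^1t^1w^2\cdots t^{k-1}w^k\in\GGG,\qquad|t^i|\leq\tau.
\]
Since $\CCC$ is a prefix code, the sequence can be read off from left to right once we know $z$ and the lengths $|t^i|$. So we obtain at least $(\#\CCC/(\tau+1))^k$ distinct words $z$. Each has length between $k$ and $k(\ell+\tau)$, and has $\Phi(z)\geq-k(R+\tau\|\ph\|)$ by \eqref{eqn:super}. Therefore
\[
\sum_{n=k}^{k(\ell+\tau)}\Lambda_n\geq\theta^k,
\]
and some $n_k\in[k,k(\ell+\tau)]$ has $\Lambda_{n_k}\geq\theta^k/(k(\ell+\tau))$. For large $k$ this lower bound exceeds $1$, and so
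\[
\frac1{n_k}\log\Lambda_{n_k}\geq\frac{k\log\theta-\log(k(\ell+\tau))}{k(\ell+\tau)}.
\]
Now let $k\to\infty$ and use \eqref{eqn:P}.
\end{proof}

\subsection{Completion of the proof}

Given $n\geq M$, let $\CCC$ be the code from Lemma \ref{lem:code} with $j=\lfloor n/M\rfloor$. It has more than $n/M$ words, and they satisfy the bounds in Lemma \ref{lem:pressure} with $\ell=n+M$ and $R=V(g(n)+1)+M\|\ph\|$. Hence
\[
\log\theta\geq\log n-Vg(n)-K,
\]
where $K=V+(M+\tau)\|\ph\|+\log(M(\tau+1))$ does not depend on $n$. By \eqref{eqn:liminf}, the right-hand side is positive for some $n\geq M$. Lemma \ref{lem:pressure} then gives $P(\ph)>0$, and Theorem \ref{thm:main} is proved. \qed

\end{document}
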